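\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=red,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bb}{\overline{B}}

\begin{document}

\title[Minimal generation in every genus]{Minimal generation of the mapping class group of a nonorientable surface in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K20, 20F38, 20F05}

\begin{abstract}
We prove that the mapping class group $\Mod(N_g)$ of a closed nonorientable surface of genus $g\geq2$ is generated by two elements if and only if $g\neq4$. We also prove that, for $g\geq3$, it is generated by three involutions if and only if $g\notin\{4,6\}$. This determines the least number of generators, and of involution generators, in every genus.
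\end{abstract}

\maketitle

\section{Introduction}

Let $N_g$ be the closed connected nonorientable surface of genus $g$, and let $\Mod(N_g)$ be its group of diffeomorphisms modulo isotopy. The purpose of this paper is to determine, for every $g$, how few elements generate this group. It is trivial for $g=1$ and noncyclic for $g\geq2$. Three generators always suffice, by a theorem of Szepietowski~\cite{Sz}, and Problem~3.1(a) in~\cite[p.~91]{F} asks about two. Altun\"oz, Pamuk and Y{\i}ld{\i}z~\cite{APY} found a generating pair for $g\geq19$, and Aybak and Ozden~\cite{AO} recently lowered the bound to $g\geq13$. No such pair exists for $g=4$, because the abelianization of $\Mod(N_4)$ is $\Z_2^3$~\cite{K1}. We show that this is the only exception (see Theorems~\ref{large}, \ref{five} and~\ref{six}).

\begin{thma}
For $g\geq2$, the group $\Mod(N_g)$ is generated by two elements if and only if $g\neq4$. For $g\geq7$, one of the two generators can be chosen to have order $g$.
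\end{thma}

Problem~3.1(b) in~\cite[p.~91]{F} concerns involutions. For $g\geq3$ at least three are needed, since $\Mod(N_g)$ is not virtually cyclic, and four suffice for $g\geq4$~\cite{Sz}. Three were known to suffice for $g=3$ by~\cite{BC} and for $g\geq26$ by~\cite{APY}; see also the survey~\cite{APY2}. We settle the remaining cases. Two of them have a negative answer (see Theorems~\ref{invlarge}, \ref{invfive} and~\ref{no}).

\begin{thmb}
For $g\geq3$, the group $\Mod(N_g)$ is generated by three involutions if and only if $g\notin\{4,6\}$. For $g=4$ and $g=6$, the least number of involutions that generate it is four.
\end{thmb}

For comparison, Guo and Sun~\cite{GS} have shown that the mapping class group of the closed orientable surface of genus three also needs four involutions.

The automorphisms of $H_1(N_g;\Z)$ induced by diffeomorphisms are exactly those that preserve the mod~$2$ intersection pairing~\cite{MP}. Our obstruction for $g=4,6$ depends only on this action, so we also obtain the following.

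\begin{corc}
For $g\geq3$, the group of automorphisms of $H_1(N_g;\Z)$ preserving the mod~$2$ intersection pairing is generated by two elements if $g\neq4$. It is generated by three involutions if and only if $g\notin\{4,6\}$.
\end{corc}

We take from~\cite{APY} the circular model of $N_g$ and the plan of pairing its rotation with an element inverted by a reflection. The bookkeeping with quotients of Dehn twists, and the conjugation that isolates such a quotient, come from Korkmaz~\cite{K2} and Baykur--Korkmaz~\cite{BK}, and are also used in~\cite{APY,AO}. In~\cite{APY,AO} the second generator is a product of maps with disjoint supports, and a large genus is needed to keep their translates apart. Here the second generator is a \emph{square root} of a short product of Dehn twists. The square supplies the first quotient of twists, and the root carries the remaining generators. For $g\geq7$ the root is built from a chain relation, an idea that goes back to Margalit and Schleimer~\cite{MS}. The negative results come from counting crossed homomorphisms, in the manner of Scott~\cite{Sc}.

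\section{Preliminaries}

Throughout, curves and diffeomorphisms are taken up to isotopy, and in a product the right-hand factor acts first. We say that $f$ \emph{inverts} $h$ if $fhf^{-1}=h^{-1}$. In this section $g\geq4$.

Remove from the round sphere $g$ small congruent open disks centered at equally spaced points of the equator, and identify antipodal points on each boundary circle. The result is $N_g$, with crosscaps $\mathcal C_1,\dots,\mathcal C_g$. Indices are read modulo $g$. We use three kinds of symmetries:
\begin{itemize}
\item the rotation $T$ about the polar axis that takes $\mathcal C_i$ to $\mathcal C_{i+1}$;
\item the reflection $r$ in the plane of the equator;
\item the reflection $\rho_m$, in a plane through the poles, that takes $\mathcal C_i$ to $\mathcal C_{m-i}$.
\end{itemize}
Thus $r$ commutes with $T$ and $\rho_m$, the reflection $\rho_m$ inverts $T$, and $\rho_mT=\rho_{m-1}$.

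The equator defines a simple closed curve in $N_g$. Its complement $S$ is orientable: an orientation of $S$ agrees with that of the sphere on one hemisphere and is opposite to it on the other. It is preserved by $T$ and $r$ and reversed by $\rho_m$. The quotient map $S\to S/\langle r\rangle$ is a double cover of an open disk, branched at one point on each crosscap.

For $i\neq j$, join the northernmost points of $\mathcal C_i$ and $\mathcal C_j$ by an arc in the northern hemisphere. This arc and its image under $r$ form a simple closed curve $a_{i,j}\subset S$, which is the preimage of an arc joining two branch points. Put $a_i=a_{i,i+1}$. The curves $a_i$ and $a_{i+1}$ meet once, and all other pairs of the $a_i$ are disjoint. A regular neighbourhood of $a_1\cup a_2\cup a_3$ has two boundary curves $b$ and $\bar b$, which are exchanged by $r$. Both are disjoint from $a_i$ for $1\leq i\leq g-1$, $i\neq4$, and if $g\geq5$ both meet $a_4$ once.

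The right-handed Dehn twist about a curve in $S$ is written with the corresponding capital letter. We orient $S$ so that $A_1,\dots,A_{g-1}$ are the twists denoted $a_1,\dots,a_{g-1}$ in~\cite{PS}, and we name $b$ so that $B$ is the twist denoted $b$ there. Twists about disjoint curves commute. If $c,d\subset S$ meet once, the braid relation gives
\begin{equation}\label{braid}
(CD)C(CD)^{-1}=D\qquad\text{and}\qquad CDC^{-1}=D^{-1}CD.
\end{equation}
Put $\Delta=A_1A_2A_3A_1A_2A_1$. Conjugation by $\Delta$ exchanges $A_1$ and $A_3$ and fixes $A_2$, $B$ and $\Bb$. The chain relation~\cite{FM} reads
\begin{equation}\label{chain}
\Delta^2=(A_1A_2A_3)^4=B\Bb.
\end{equation}

The \emph{crosscap transposition} $u_i$ is the half twist that exchanges $\mathcal C_i$ and $\mathcal C_{i+1}$ inside a disk around the equatorial arc between them. All the $u_i$ turn in the same direction on the sphere. The map $u_i$ inverts $A_i$ and commutes with $A_j$ for $j\neq i,i\pm1$. For $5\leq i\leq g-1$ it also commutes with $B$ and $\Bb$. The symmetries act as follows:
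\begin{equation}\label{sym}
\begin{aligned}
TA_iT^{-1}&=A_{i+1},&\qquad rA_ir&=A_i,&\qquad \rho_mA_i\rho_m&=A_{m-1-i}^{-1},\\
Tu_iT^{-1}&=u_{i+1},& ru_ir&=u_i^{-1},& \rho_mu_i\rho_m&=u_{m-1-i}^{-1}.
\end{aligned}
\end{equation}
By~\cite[Section~2.5]{PS} we have $r=A_1\cdots A_{g-1}u_{g-1}\cdots u_1$. On the sphere, $u_{g-1}\cdots u_1=T^{-1}$. Hence
\begin{equation}\label{rT}
A_1A_2\cdots A_{g-1}=rT.
\end{equation}

We shall use two known results.
\begin{enumerate}
\item[(F1)] For any $j$ with $1\leq j\leq g-1$, the group $\Mod(N_g)$ is generated by $A_1,\dots,A_{g-1}$, $B$ and $u_j$. See~\cite{Sz}, or~\cite[Theorems~3.1 and~3.6, Lemma~3.8]{PS}.
\item[(F2)] For $g\geq7$, the twist $A_1$ lies in the commutator subgroup of $\Mod(N_g)$~\cite{K1}.
\end{enumerate}

To treat both parities of $g$ together we need a second chain of three curves. Since the $A_i$ are lifts of half twists in the disk, $a_{2,4}=A_3^{\varepsilon}(a_2)$ for some $\varepsilon=\pm1$. Put $K_2=1$ and $K_3=A_3^{\varepsilon}A_4^{\varepsilon}$. For $d\in\{2,3\}$ and $g\geq d+3$ we then have
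\[
K_d(a_1,a_2,a_3)=(a_1,a_{2,d+1},a_{d+1}).
\]
Let $B_d$, $\Bb_d$ and $\Delta_d$ be the conjugates $K_dBK_d^{-1}$, $K_d\Bb K_d^{-1}$ and $K_d\Delta K_d^{-1}$. As $r$ commutes with $K_d$, it commutes with $\Delta_d$ and conjugates $B_d$ to $\Bb_d$.

\begin{lemma}\label{mirror}
For $d\in\{2,3\}$ and $g\geq d+3$, the reflection $\rho_{d+3}$ inverts each of $B_d$, $\Bb_d$ and $\Delta_d$.
\end{lemma}

\begin{proof}
The reflection exchanges $a_1$ with $a_{d+1}$, preserves $a_{2,d+1}$ and reverses the orientation of $S$. The braid $\Delta$ is unchanged when its word is reversed, and also when $A_1$ and $A_3$ are exchanged. So $\Delta_d$ is inverted.

Choose a thin invariant regular neighbourhood $U$ of $a_1\cup a_{2,d+1}\cup a_{d+1}$. The plane of the reflection crosses $a_{2,d+1}$ transversely, so $\rho_{d+3}$ has a fixed point on $\partial U$. It therefore preserves both components of $\partial U$, and inverts the twists about them.
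\end{proof}

Given a subgroup $G\leq\Mod(N_g)$, write $f\sim h$ if $fh^{-1}\in G$. This is an equivalence relation, and it is preserved under conjugation by elements of $G$. All our generating pairs will be checked with the following criterion.

\begin{theorem}\label{crit}
Let $g\geq5$, let $F,X\in\Mod(N_g)$, and put $G=\langle F,X\rangle$ and $G^+=\langle F,X,A_1\rangle$. Suppose that
\begin{enumerate}
\item[(i)] $A_1^2\in G$, $A_1\sim FA_1F^{-1}$ and $A_1\sim XA_1X^{-1}$;
\item[(ii)] $G^+$ contains $A_1,\dots,A_{g-1}$, $B$ and some $u_j$ with $1\leq j\leq g-1$;
\item[(iii)] no homomorphism $\chi\colon\Mod(N_g)\to\{\pm1\}$ has $\chi(A_1)=-1$ and $\chi(F)=\chi(X)=1$.
\end{enumerate}
Then $G=\Mod(N_g)$. Condition {\rm(iii)} always holds if $g\geq7$.
\end{theorem}

\begin{proof}
For $Y\in\{F,X\}$, condition (i) gives
\[
A_1YA_1^{-1}=A_1(YA_1Y^{-1})^{-1}\,Y\in G.
\]
Thus $A_1GA_1^{-1}\subset G$. Since $A_1^2\in G$, it follows that $G$ is normal of index at most two in $G^+$. By (ii) and (F1), $G^+=\Mod(N_g)$. If the index were two, the quotient map would contradict (iii). The last assertion follows from (F2).
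\end{proof}

In (i), the condition $A_1\sim XA_1X^{-1}$ is equivalent to $A_1\sim X^{-1}A_1X$. In (iii), the elements $A_1,\dots,A_{g-1},B$ are conjugate, so $\chi$ takes the value $-1$ on all of them. Likewise $\chi$ takes a single value on all the $u_i$.

\section{A generating set for $\Mod(N_g)$}

We begin with $g\geq7$. Let $d=2$ if $g$ is even and $d=3$ if $g$ is odd, and put
\begin{equation}\label{Jlarge}
j=\frac{g+d+2}{2},\qquad J=r\,u_j\,B_d\,\Delta_d^{-1}.
\end{equation}
Since $6\leq j\leq g-1$, the map $u_j$ commutes with $A_1,\dots,A_4$, $B$ and $\Bb$. Hence it commutes with $K_d$, $B_d$, $\Bb_d$ and $\Delta_d$.

\begin{theorem}\label{large}
For $g\geq7$, the group $\Mod(N_g)$ is generated by $T$ and $X=JA_1$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{crit} with $F=T$. By~\eqref{chain} and~\eqref{sym},
\[
J^2=(u_j^{-1}\Bb_d\Delta_d^{-1})(u_jB_d\Delta_d^{-1})=\Bb_dB_d\Delta_d^{-2}=1.
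\]
Conjugation by $J$ exchanges $A_1$ and $A_{d+1}$. Therefore
\[
X^2=A_1A_{d+1}\qquad\text{and}\qquad XA_1X^{-1}=A_{d+1}.
\]
So $G$ contains
\[
Y=A_1A_{d+1}\qquad\text{and}\qquad Y'=T^{d+1}YT^{-d-1}=A_{d+2}A_{2d+2}.
\]
The four twists involved are $A_1,A_3,A_4,A_6$ if $g$ is even, and $A_1,A_4,A_5,A_8$ if $g$ is odd, where $A_8=A_1$ for $g=7$. In every case, $A_{d+1}$ and $A_{d+2}$ are the only two that do not commute. By~\eqref{braid},
\[
(YY')\,Y\,(YY')^{-1}=A_1A_{d+2}\in G.
\]
Comparing with $Y$ gives $A_{d+1}\sim A_{d+2}$. Conjugating by powers of $T$, we find that all the $A_i$ are equivalent. In particular
\[
A_1^2=(A_1A_{d+1}^{-1})\,Y\in G,
\]
and (i) holds.

The group $G^+$ contains $T$ and $A_1$, hence every $A_i$, and hence $r$ by~\eqref{rT}. From $X\in G^+$ we get $u_jB_d\in G^+$, and conjugating by $K_d^{-1}$ gives $u_jB\in G^+$. Then
\[
(u_jB)A_4(u_jB)^{-1}=BA_4B^{-1}=A_4^{-1}BA_4\in G^+.
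\]
Thus $B$ and $u_j$ lie in $G^+$, which is (ii).
\end{proof}

Now let $g=5$. By~\eqref{rT},
\begin{equation}\label{rfive}
r=(rT)^5=(A_1A_2A_3A_4)^5.
\end{equation}
Put
\begin{equation}\label{Jfive}
Z=\Delta^2A_4,\qquad J=Z\,ru_4\,Z^{-1}.
\end{equation}
Both $Z$ and $ru_4$ commute with $A_1$ and $A_2$, and $(ru_4)^2=1$ by~\eqref{sym}. So $J$ commutes with $A_1$ and $A_2$, and $J^2=1$.

\begin{theorem}\label{five}
The group $\Mod(N_5)$ is generated by $F=A_3B\,rA_4$ and $X=JA_2A_1$.
\end{theorem}

\begin{proof}
We first show that $F^4=A_1^2$. We have $F^2=A_3BP$, where $P=A_4A_3\Bb A_4$. By~\eqref{braid}, $PA_3=\Bb P$. Using also $A_4BA_4=BA_4B$, we get
\[
F^4=A_3B\Bb\,PBP=A_3B\Bb\cdot A_4A_3\Bb\,(BA_4B)\,A_3\Bb A_4=(A_3B\Bb A_4)^3.
\]
The curves $a_3$, $b$, $\bar b$ are pairwise disjoint and each meets $a_4$ once. A regular neighbourhood of these four curves is a torus with three holes in $S$. By the star relation~\cite{Ge}, $(A_3B\Bb A_4)^3$ is the product of the twists about its three boundary curves.

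To identify these curves, cut $N_5$ along $a_3$, $b$, $\bar b$ and $a_1$. We obtain two pairs of pants, bounded by $a_3,b,a_1$ and by $a_3,\bar b,a_1$, and a M\"obius band with one hole, bounded by $b$ and $\bar b$. The curve $a_4$ misses $a_1$ and crosses each piece in one arc. Hence two of the boundary curves are isotopic in $S$ to $a_1$. The third bounds a M\"obius band, so the twist about it is trivial. This proves $A_1^2=F^4\in G$.

Next,
\[
X^2=(A_2A_1)^2=A_1A_2A_1^2\qquad\text{and}\qquad X^{-1}A_1X=A_2.
\]
It follows that $G$ contains $A_1A_2$ and $A_2^2$, so $A_1\sim A_2=X^{-1}A_1X$. Since $F$ commutes with $A_1$, condition (i) of Theorem~\ref{crit} holds.

The group $G^+$ contains $A_1$ and $A_2$. The identities
\[
FA_2F^{-1}=A_2^{-1}A_3A_2\qquad\text{and}\qquad F^{-1}A_3F=A_3A_4A_3^{-1}
\]
show that it contains $A_3$ and $A_4$. It then contains $Z$, and also $r$ by~\eqref{rfive}. Hence $B\in G^+$ because $F\in G^+$, and $u_4\in G^+$ because $X\in G^+$. This is (ii).

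Finally, by~\eqref{rfive}, $F$ is a product of $23$ conjugates of $A_1$. So $\chi(F)=\chi(A_1)$ for every $\chi\colon\Mod(N_5)\to\{\pm1\}$, and (iii) holds.
\end{proof}

\begin{theorem}\label{six}
The group $\Mod(N_6)$ is generated by
\[
F=(A_1A_2A_3)(A_4B)(A_5A_4)(A_5u_5)\qquad\text{and}\qquad X=r\rho_7A_1.
\]
\end{theorem}

\begin{proof}
The last three brackets of $F$ commute with $A_1$ and $A_2$. Taken from right to left, they conjugate $A_5$ to $A_5^{-1}$, then to $A_4^{-1}$, then to $B^{-1}$. Therefore
\begin{equation}\label{Fsix}
FA_1F^{-1}=A_2,\qquad FA_2F^{-1}=A_3,\qquad FA_5F^{-1}=B^{-1}.
\end{equation}
By~\eqref{sym}, $X^2=A_1A_5^{-1}$ and
\begin{equation}\label{Xsix}
X^{-1}A_1X=A_5^{-1},\qquad X^{-1}A_2X=A_4^{-1},\qquad X^{-1}A_5X=A_1^{-1}.
\end{equation}
So $G$ contains $Y=A_1A_5^{-1}$, $Y'=FYF^{-1}=A_2B$ and
\[
(YY')\,Y\,(YY')^{-1}=A_2A_5^{-1}.
\]
That is,
\[
A_1\sim A_5\sim A_2\sim B^{-1}.
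\]

Conjugating $A_2\sim A_5$ by $X^{-1}$ gives $A_4^{-1}A_1\in G$. Since $A_1$ and $A_4$ commute, $A_1\sim A_4$. Hence $A_4\sim B^{-1}$, which means $A_4B\in G$. Conjugating $A_1\sim A_4$ by $A_4B$ gives $A_1\sim B$. Thus
\[
A_1^2=(A_1B^{-1})(A_1B)\in G.
\]
Conjugating $A_5\sim A_1$ by $X^{-1}$ now gives $A_1\sim A_1^{-1}\sim A_5^{-1}=X^{-1}A_1X$. Together with $A_1\sim A_2=FA_1F^{-1}$, this is condition (i) of Theorem~\ref{crit}.

The twists $A_2,A_4,A_5,B$ are equivalent to $A_1$, so they lie in $G^+$. So does $A_3$, by~\eqref{Fsix}, and then so does $u_5$, by the definition of $F$. This is (ii).

Suppose that $\chi(A_1)=-1$ and $\chi(F)=1$. Since $F$ is a product of eight twists and $u_5$, we get $\chi(u_i)=1$ for all $i$. The map $r\rho_7$ is a rotation of the sphere that permutes the crosscaps, so it is a product of the half twists $u_i^{\pm1}$. Hence $\chi(X)=\chi(A_1)=-1$, and (iii) holds.
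\end{proof}

\begin{proof}[Proof of Theorem A]
We have $\Mod(N_2)\cong\Z_2^2$~\cite{L} and $\Mod(N_3)\cong\GL(2,\Z)$~\cite{BC}. The latter is generated by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
The group $\Mod(N_4)$ surjects onto $\Z_2^3$~\cite{K1}. Theorems~\ref{large}, \ref{five} and~\ref{six} cover all $g\geq5$, and $T$ has order $g$.
\end{proof}

\section{Involution generators for $\Mod(N_g)$}

Suppose that $F$ and $X$ generate $\Mod(N_g)$, and that an involution $\sigma$ inverts both. Then $\sigma$, $\sigma F$ and $\sigma X$ generate $\Mod(N_g)$, and their squares are trivial. None of them is itself trivial when $g\geq3$, since two involutions do not suffice. We first find such a $\sigma$ for the pairs in Theorems~\ref{large} and~\ref{five}.

\begin{theorem}\label{invlarge}
Let $g\geq7$, let $d$, $j$ and $J$ be as in~\eqref{Jlarge}, and put $\sigma=r\rho_{d+3}$. Then $\Mod(N_g)$ is generated by the involutions $\sigma$, $\sigma T$ and $\sigma JA_1$.
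\end{theorem}

\begin{proof}
The involution $\sigma$ inverts $T$. Since $d+2-j\equiv j\pmod g$, both $r$ and $\rho_{d+3}$ invert $u_j$, so $\sigma$ commutes with $u_j$. By Lemma~\ref{mirror},
\[
\sigma B_d\sigma=\Bb_d^{-1}\qquad\text{and}\qquad\sigma\Delta_d\sigma=\Delta_d^{-1}.
\]
Using $B_d\Bb_d=\Delta_d^2$, we obtain
\[
\sigma J\sigma=ru_j\Bb_d^{-1}\Delta_d=ru_jB_d\Delta_d^{-1}=J.
\]
Therefore
\[
\sigma(JA_1)\sigma=JA_{d+1}^{-1}=A_1^{-1}J=(JA_1)^{-1},
\]
and Theorem~\ref{large} applies.
\end{proof}

\begin{theorem}\label{invfive}
Let $g=5$, let $F$ and $X$ be as in Theorem~\ref{five}, and put
\[
\tau=\rho_5\Delta,\qquad\sigma=\tau\,rA_1A_4.
\]
Then $\Mod(N_5)$ is generated by the involutions $\sigma$, $\sigma F$ and $\sigma X$.
\end{theorem}

\begin{proof}
By Lemma~\ref{mirror} and~\eqref{sym}, $\tau$ is an involution that commutes with $r$ and inverts $A_1,A_2,A_3,B$ and $\Delta^2$. It also inverts $A_4$. Indeed, \eqref{rT} gives
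\[
\Delta A_4\Delta^{-1}=(A_1A_2A_3A_4)A_4(A_1A_2A_3A_4)^{-1}=A_5,
\]
and $\rho_5A_5\rho_5=A_4^{-1}$. It follows that $\sigma$ and $\sigma'=\tau A_1A_3^{-1}B^{-1}$ are involutions. Since
\[
\sigma'\sigma=A_1^{-1}A_3B\,rA_1A_4=F,
\]
$\sigma$ inverts $F$.

We claim that $\sigma$ commutes with the element $J$ of~\eqref{Jfive}. By~\eqref{sym}, $r\rho_4$ commutes with $r$ and $u_4$. By~\eqref{rT},
\[
r\rho_4=\rho_5\,rT=\tau\Delta^{-1}A_1A_2A_3A_4=\tau A_4(A_1A_2A_1)^{-1}.
\]
Since $A_1$ and $A_2$ commute with $ru_4$, so does $\tau A_4$. Hence $J$ commutes with
\[
Z(\tau A_4)Z^{-1}=\Delta^2A_4\tau\Delta^{-2}=\tau\Delta^{-2}A_4^{-1}\Delta^{-2}=\tau A_4Z^{-2}.
\]
To compute $Z^2$, put $W=A_3A_2A_1^2A_2A_3$. The standard factorizations of full twists in the braid group are
\[
\Delta^2=(A_1A_2)^3\,W\qquad\text{and}\qquad(A_1A_2A_3A_4)^5=\Delta^2A_4WA_4.
\]
With~\eqref{rfive}, they give
\[
Z^2=\Delta^2A_4\Delta^2A_4=r\,(A_1A_2)^3.
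\]
So $J$ commutes with $\tau A_4r(A_1A_2)^{-3}$. As $J$ also commutes with $A_1$ and $A_2$, it commutes with $\sigma$, as claimed.

Finally,
\[
\sigma(A_2A_1)\sigma=(A_1^{-1}A_2^{-1}A_1)A_1^{-1}=(A_2A_1)^{-1}.
\]
Thus $\sigma$ inverts $X=JA_2A_1$, and Theorem~\ref{five} applies.
\end{proof}

In the rest of this section we prove that three involutions do not suffice for $g=4,6$. Let $g=2h+2$ with $h\geq1$, and let $L$ be $H_1(N_g;\Z)$ modulo torsion. It is generated by the classes $x_1,\dots,x_g$ of the crosscaps, oriented using the sphere, with the single relation $x_1+\dots+x_g=0$. Let $\Gamma\leq\GL(L)$ be the image of $\Mod(N_g)$.

Since $g$ is even, the orientation character descends to a $\Gamma$-invariant homomorphism $w\colon L\to\Z_2$, with $w(x_i)=1$. Put
\[
V=\ker(w\colon L/2L\to\Z_2).
\]
The classes $e_i=x_i+x_{i+1}$, for $1\leq i\leq2h$, form a basis of $V$. The mod~$2$ intersection pairing induces a $\Gamma$-invariant symplectic form on $V$, which we use to identify $V$ with its dual.

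The map $u_i$ exchanges $x_i$ and $x_{i+1}$. The twist $A_i$ changes each element of $L$ by a multiple of $x_i+x_{i+1}$, and it acts on $L/2L$ in the same way as $u_i$. The twist $B$ acts on $L/2L$ by the transvection along $x_1+x_2+x_3+x_4$.

The group $\Gamma$ acts on the following three affine spaces over $V$, compatibly with its action on $V$. We choose a base point in each.
\begin{itemize}
\item $\mathcal Q$ is the set of quadratic forms $V\to\Z_2$ that refine the symplectic form. Its base point $q_0$ is defined by $q_0(e_i)=1$ for $1\leq i\leq2h$.
\item $\mathcal O$ is the set of $x\in L/2L$ with $w(x)=1$. Its base point is $x_g$.
\item $\mathcal L$ is the set of homomorphisms $\lambda\colon L\to\Z_4$ that reduce to $w$, taken up to sign. Its base point is defined by $\lambda_0(x_i)=(-1)^i$.
\end{itemize}
For $\mathcal L$, note that two lifts of $w$ differ by $2\varphi$ with $\varphi\in\Hom(L,\Z_2)$, and that $-\lambda=\lambda+2w$. So $\mathcal L$ is an affine space over $\Hom(L,\Z_2)/\langle w\rangle\cong V$.

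An affine space $\mathcal P$ with base point $p$ gives a crossed homomorphism
\[
c_{\mathcal P}\colon\Gamma\to V,\qquad c_{\mathcal P}(f)=f(p)-p.
\]
Each $v\in V$ gives the principal crossed homomorphism $\delta_v(f)=f(v)-v$. Let $\mathcal Z$ be the $\Z_2$-vector space spanned by $c_{\mathcal Q}$, $c_{\mathcal O}$, $c_{\mathcal L}$ and all the $\delta_v$.

\begin{lemma}\label{dim}
We have $\dim\mathcal Z\geq4$ if $g=4$, and $\dim\mathcal Z=2h+3$ if $g\geq6$.
\end{lemma}

\begin{proof}
Suppose that
\[
c=\alpha c_{\mathcal Q}+\beta c_{\mathcal O}+\gamma c_{\mathcal L}+\delta_v
\]
vanishes identically, where $\alpha=0$ if $g=4$. It suffices to show that $\alpha,\beta,\gamma$ and $v$ are zero.

The twist $A_1$ fixes $\lambda_0$, because $\lambda_0(x_1+x_2)=0$. On the other hand, $\lambda_0\circ u_1$ differs from $\lambda_0$ on $x_1$ and from $-\lambda_0$ on $x_3$. So $c_{\mathcal L}(A_1)=0$ and $c_{\mathcal L}(u_1)\neq0$. The other summands of $c$ depend only on the action on $L/2L$, so they agree on $A_1$ and $u_1$. Hence $\gamma=0$.

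The transvection along a nonzero vector $e\in V$ preserves a form $q\in\mathcal Q$ if and only if $q(e)=1$. Thus $A_1,\dots,A_{2h}$ fix $q_0$, and they also fix $x_g$. Therefore they fix $v$. So $v$ is orthogonal to every $e_i$, and $v=0$.

If $g\geq6$, then $B$ fixes $x_g$. It moves $q_0$, because $e_1+e_3\neq0$ and $q_0(e_1+e_3)=0$. Hence $\alpha=0$. Finally, $A_{g-1}$ moves $x_g$, so $\beta=0$.
\end{proof}

\begin{lemma}\label{eval}
If $s\in\Gamma$ satisfies $s^2=1$, then the subspace $\mathcal Z(s)=\{c(s):c\in\mathcal Z\}$ of $V$ has dimension at most $h$.
\end{lemma}

\begin{proof}
We first show that $s$ has a fixed point in $\mathcal Q$. The function $q_0\circ s+q_0$ on $V$ is linear and vanishes on $\ker(1+s)$. It therefore equals $\ell\circ(1+s)$ for some linear form $\ell$, and $q_0+\ell$ is fixed by $s$.

Next we show that $s$ has a fixed point in $\mathcal O$ or in $\mathcal L$. Let
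\[
L^-=\{x\in L:s(x)=-x\}.
\]
If $w(x)=1$ for some $x\in L^-$, then the class of $x$ is a fixed point in $\mathcal O$. Otherwise $w$ factors through $L/L^-$. This quotient is free abelian, and $s$ acts trivially on it. Any lift of $w$ to a homomorphism $L/L^-\to\Z_4$ then gives a fixed point in $\mathcal L$.

Let $k$ be the rank of $1+s$ on $V$. If $s$ fixes the point $p+v$ of $\mathcal P$, then $c_{\mathcal P}(s)=(1+s)v$. So $\im(1+s)$ contains every $\delta_v(s)$ and at least two of the three vectors $c_{\mathcal Q}(s)$, $c_{\mathcal O}(s)$, $c_{\mathcal L}(s)$. Hence
\[
\dim\mathcal Z(s)\leq k+1.
\]
Also $0=c(s^2)=(1+s)c(s)$ for every $c\in\mathcal Z$, so
\[
\dim\mathcal Z(s)\leq 2h-k.
\]
Adding the two inequalities gives $2\dim\mathcal Z(s)\leq2h+1$.
\end{proof}

\begin{theorem}\label{no}
For $g=4$ and $g=6$, the group $\Gamma$ is not generated by three elements of order at most two. In particular, $\Mod(N_g)$ is not generated by three involutions.
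\end{theorem}

\begin{proof}
Suppose that $s_1,s_2,s_3$ generate $\Gamma$ and that $s_i^2=1$. A crossed homomorphism is determined by its values on generators, so $\mathcal Z$ embeds in
\[
\mathcal Z(s_1)\oplus\mathcal Z(s_2)\oplus\mathcal Z(s_3).
\]
By Lemma~\ref{eval}, $\dim\mathcal Z\leq3h$. By Lemma~\ref{dim}, this gives $4\leq3$ if $g=4$ and $7\leq6$ if $g=6$.
\end{proof}

\begin{proof}[Proof of Theorem B and Corollary C]
The group $\Mod(N_3)\cong\GL(2,\Z)$ is generated by the involutions
$\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}-1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Theorems~\ref{invlarge} and~\ref{invfive} give three generating involutions for $g\geq7$ and $g=5$. For $g=4,6$, three do not suffice by Theorem~\ref{no}, and four do by~\cite{Sz}. This proves Theorem~B.

By~\cite{MP}, the group in Corollary~C is a quotient of $\Mod(N_g)$, and for even $g$ it surjects onto $\Gamma$. The corollary therefore follows from Theorems~A, B and~\ref{no}.
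\end{proof}

\end{document}
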